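# Learning a Regression Function with a Generated Regressor: Minimax Rates

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how accurately a regression function can be estimated when its regressor is an unknown conditional mean, such as a propensity score. The model is $E(Y\mid X)=g\{r(X)\}$ with $r(X)=E(A\mid X)$, where $r$ is $s$-smooth in $d$ covariates and $g$ is $\gamma$-smooth, $\gamma\ge1$. When the covariate density is known or sufficiently smooth, we show that the minimax rate for $g$ at an interior point is $n^{-\rho}$, where

$$\rho=\min\left\{\frac{\gamma}{2\gamma+1},\ \frac{4s}{4s+d+\min(1,2s/\gamma)},\ \frac{\gamma s}{2s+d}\right\}.$$

The rate is exact up to logarithmic factors, and up to constants whenever the third term exceeds the minimum. It identifies the smoothness threshold below which estimating the regressor must slow convergence. The estimators solve local equations whose unobserved design matrix is replaced by an augmented one. For $\gamma\le2$, and in a further range of parameters, no smoothness of the covariate density is needed. The results extend to derivatives, including the marginal treatment effect, outside one explicitly described region.

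## 1 Introduction

Many structural and causal quantities are regressions on a variable that is never recorded. In a study of the returns to college, for example, the marginal treatment effect is the derivative of mean earnings with respect to the probability of enrollment (Heckman and Vytlacil, 2005). The data show whether each person enrolled, but the probability has to be learned from the instruments. The same structure appears in nonparametric censored regression (Lewbel and Linton, 2002). Such a regressor is called a generated regressor (Pagan, 1984).

If the regressor were observed, local polynomial regression would attain the one-dimensional rate of Stone (1980), which we call the oracle rate. With a generated regressor, we cannot tell exactly which observations are near the evaluation point, and we cannot evaluate the local polynomial basis. Both depend on a first-stage regression that may be estimated very slowly.

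A large literature analyzes two-step estimators. Sperlich (2009) studies kernel estimation with predicted variables. Mammen, Rothe and Schienle (2012) derive a stochastic expansion of the two-step local linear estimator, with sufficient conditions for oracle behavior. Hahn and Ridder (2013) treat finite-dimensional targets, and Carneiro and Lee (2009) and Cattaneo, Jansson and Ma (2019) treat marginal treatment effects. Most recently, J. Wu et al. (2026) study regression on estimated covariates and conditional effects given the propensity score. These works analyze particular procedures. To our knowledge, the best possible rate has remained unknown, and no lower bound beyond the oracle rate is available. The minimax theory of composite functions (Juditsky, Lepski and Tsybakov, 2009) concerns $g\circ r$ rather than $g$.

Our starting point is an idea of Wu and Cui (2026), who estimate a dose-response curve when the treatment is right-censored. They do not impute the missing regressor. They replace the local design matrix, together with the local response, by observable quantities whose bias is a product of nuisance errors. We apply this idea to a generated regressor, with the first-stage residual supplying the augmentation. Related corrections appear in errors-in-variables regression (Hausman et al., 1991; Delaigle, Fan and Carroll, 2009), and our localizing weights are a form of Wald's (1940) grouping. To reduce the remaining bias, we use multiresolution methods for polynomial functionals (Bickel and Ritov, 1988; Kerkyacharian and Picard, 1996; Robins et al., 2008) and separate folds for separate factors (Newey and Robins, 2018).

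We obtain three results. First, we construct an augmented estimator that requires no smoothness of the covariate density. Second, we construct a debiased version that attains the exponent $\rho$. Third, we prove matching lower bounds. For a twice differentiable $g$, the results say that the oracle rate $n^{-2/5}$ is attainable if $s>d/3$ and unattainable if $s<d/3$. By comparison, a bound that is linear in the first-stage error would require $s\ge2d$.

Section 2 gives the model. Sections 3 and 4 present the two estimators, and Section 5 presents the lower bounds and the minimax rate. Section 6 discusses what remains open. All proofs are in the Appendix.

## 2 Setup

We observe $n$ independent copies of $(X,A,Y)$, with $X\in[0,1]^d$, $A\in[0,1]$ and $|Y|\le1$. Let $r(x)=E(A\mid X=x)$. The class $\mathcal H^s(L)$ consists of functions whose partial derivatives of order less than $s$ are bounded by $L$, and whose derivatives of order $\lceil s\rceil-1$ are Hölder continuous in the maximum norm with exponent $s-\lceil s\rceil+1$ and constant $L$.

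Fix $t_0\in(0,1)$ and put $\lambda=\min(t_0,1-t_0)/2$. Fix also $s>0$, $\gamma\ge1$, $L\ge2$ and $0<c_0\le\lambda/4$.

**Assumption 2.1 (Index sufficiency).** $E(Y\mid X)=g\{r(X)\}$ for a function $g$ on $[0,1]$.

**Assumption 2.2 (Smoothness).** $r\in\mathcal H^s(L)$ and $g\in\mathcal H^\gamma(L)$.

**Assumption 2.3 (Covariate density).** $X$ has a density $f$ with $c_0\le f\le1/c_0$.

**Assumption 2.4 (Overlap).** $P\{r(X)\in I\}\ge c_0|I|$ for every interval $I\subset[t_0-c_0,t_0+c_0]$.

Assumption 2.1 says that the covariates affect the mean outcome only through the generated regressor. It holds in the selection model of Section 5. Assumption 2.4 provides data near $t_0$, and does not require the law of $r(X)$ to be smooth.

Let $\mathcal P$ denote the resulting model. Let $\mathcal P_{\rm sm}$ be the submodel in which $f\in\mathcal H^{s_f}(L)$ for a fixed $s_f>\gamma d$. Every result for $\mathcal P_{\rm sm}$ also holds when $f$ is a known density satisfying Assumption 2.3, with $f$ uniform in the lower bounds.

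Write $p=\lceil\gamma\rceil-1$. For an integer $0\le\nu\le p$ and a model $\mathcal Q$, the minimax risk is

$$\mathcal R_{n,\nu}(\mathcal Q)=\inf_{\hat\psi}\sup_{P\in\mathcal Q}E_P|\hat\psi-g^{(\nu)}(t_0)|.$$

Define $\kappa=\min(1,2s/\gamma)$, $\varepsilon_n=(\log n/n)^{s/(2s+d)}$, and

$$\rho_1=\frac{\gamma}{2\gamma+1},\qquad\rho_2=\frac{4s}{4s+d+\kappa},\qquad\rho_3=\frac{\gamma s}{2s+d},\qquad\rho=\min(\rho_1,\rho_2,\rho_3).$$

Constants $c,C$ depend only on the fixed parameters above. All statements are for sufficiently large $n$.

## 3 Augmented Estimation

### 3.1 Local Estimating Equations

Divide the sample into $p+3$ folds of nearly equal size: a pilot fold, a density fold, $p$ auxiliary folds and an evaluation fold. Write $\mathbb P_n$ for the average over the evaluation fold.

The Vandermonde matrix $(j^k)_{0\le j,k\le p}$ is invertible. We can therefore fix $\eta>0$ with the following property. If the $j$th row of a matrix is an average of $(1,u,\dots,u^p)$ over $u\in[j-3\eta,j+3\eta]$, for $j=0,\dots,p$, then the inverse has norm at most $C$.

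**Lemma 3.1 (Localizing Weights).** *Let $h\to0$ and $h\ge C_*\varepsilon_n$, with $C_*$ large. From the pilot fold one can compute Lebesgue probability densities $w_0,\dots,w_p$ such that, with probability at least $1-Cn^{-2}$:*

1. *$|r(x)-t_0-jh|\le3\eta h$ wherever $w_j(x)>0$;*
2. *$w_j\le C/h$;*
3. *if $s>1$, then $\int_Qw_j\le C\delta^{d-1}$ for every axis-parallel cube $Q$ of side $\delta$.*

Let $\mu$ be either the law of $X$ or Lebesgue measure. Define the local design matrix and response vector by

$$T_{jk}=\int w_j\,(r-t_0)^k\,d\mu,\qquad N_j=\int w_j\,g(r)\,d\mu,\qquad0\le j,k\le p.$$

Given estimates $\hat T$ and $\hat N$, let

$$\hat\beta\in\arg\min_{b\in[-L,L]^{p+1}}\|\hat N-\hat Tb\|,\qquad\hat g^{(\nu)}(t_0)=\nu!\,\hat\beta_\nu.\tag{3.1}$$

**Lemma 3.2 (Reduction).** *On the event in Lemma 3.1,*

$$h^\nu|\hat g^{(\nu)}(t_0)-g^{(\nu)}(t_0)|\le C\{h^\gamma+\|\hat N-N\|+\|\hat T-T\|\}.$$

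The same weights occur in $T$ and $N$, so their estimation error needs no correction. The task is to estimate the entries of $T$, which involve powers of the unobserved regressor.

### 3.2 Augmented Design Matrix and Convergence Rate

On auxiliary fold $l$, let $\tilde r_l$ be the least squares fit of $A$ by polynomials of degree less than $s$, separately on dyadic cubes of volume of order $\log n/n$ (Lemma A.1). With all fits evaluated at $X$, define $\xi_0=1$ and

$$\xi_k=\prod_{l\le k}(\tilde r_l-t_0)+\sum_{l\le k}(A-\tilde r_l)\prod_{l'\le k,\ l'\ne l}(\tilde r_{l'}-t_0).\tag{3.2}$$

Every term in the bias of $\xi_k$ for $\{r(X)-t_0\}^k$ contains the biases of at least two fits. Set

$$\hat T_{jk}=\mathbb P_n\{w_j(X)\xi_k\},\qquad\hat N_j=\mathbb P_n\{w_j(X)Y\}.$$

**Theorem 3.1 (Convergence Rate without Design Smoothness).** *Let*

$$e_n'=\max\{n^{-\rho_1},\ (\log n/n)^{2s/d},\ (\log n/n)^{\rho_3}\}$$

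*and $h=C_*(e_n')^{1/\gamma}$, with $C_*\ge1$. The estimator (3.1) satisfies*

$$\sup_{P\in\mathcal P}E_P|\hat g^{(\nu)}(t_0)-g^{(\nu)}(t_0)|\le C(e_n')^{1-\nu/\gamma}.$$

When $\gamma\le2$, only $\xi_0=1$ and $\xi_1=A-t_0$ are used. The procedure is then a simple local instrumental variable estimator.

## 4 Debiased Estimation

The term $(\log n/n)^{2s/d}$ in Theorem 3.1 is the squared variation of $r$ between neighboring observations. To remove it, we use resolutions finer than the spacing of the sample.

Let $\Pi_\ell$ be the orthogonal projection in $L_2(dx)$ onto piecewise polynomials of degree less than $s$ on dyadic cubes of side $2^{-\ell}$. Let $K_\ell$ be its kernel and put $r_\ell=\Pi_\ell r$. From the density fold, compute a projection estimate $\hat f$, truncated to $[c_0,1/c_0]$. If $f$ is known, take $\hat f=f$. Let $\hat r_\ell^{(l)}(x)$ be the average of $K_\ell(x,X)A/\hat f(X)$ over auxiliary fold $l$.

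Put

$$e_n=\max\{n^{-\rho_1},\ n^{-\rho_2},\ (\log n/n)^{\rho_3}\},\qquad h=C_*e_n^{1/\gamma},\qquad\tau=h^\gamma.$$

Then $nh\tau^2\ge1$. Let $\ell_0,\ell_1,\ell_2,\ell_3$ be the smallest integers satisfying, respectively,

$$2^{\ell_0d}\ge n,\qquad2^{-2s\ell_1}\le\tau,\qquad2^{\ell_2d}\ge n(nh\tau^2)^{1/2},\qquad\ell_3\ge\ell_2\text{ and }2^{-s\ell_3}\le1/n.$$

Write $b_\ell=r_\ell-r_{\ell_0}$, and let

$$\mathcal K=\{(\ell,\ell'):\ell,\ell'>\ell_0,\ \max(\ell,\ell')+2\min(\ell,\ell')\le3\ell_1\}.$$

We approximate the first three powers of $r-r_{\ell_0}$ by

$$B_1=b_{\ell_3},\qquad B_2=\sum_{(\ell,\ell')\in\mathcal K}(r_\ell-r_{\ell-1})(r_{\ell'}-r_{\ell'-1}),\qquad B_3=3b_{\ell_3}b_{\ell_2}^2-2b_{\ell_2}^3.$$

With $B_0=1$, define

$$S_k=\sum_{i=0}^{\min(k,3)}\binom ki(r_{\ell_0}-t_0)^{k-i}B_i.$$

This is a polynomial of degree at most $k$ in the functions $r_\ell$. Expand it into monomials, and in each monomial replace the $l$th factor by its estimate from auxiliary fold $l$. Call the result $\hat S_k$, and set

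$$\hat T_{jk}=\int w_j\hat S_k\,dx,\qquad\hat N_j=\mathbb P_n\{w_j(X)Y/\hat f(X)\}.$$

**Theorem 4.1 (Convergence Rate of the Debiased Estimator).** *With these choices, the estimator (3.1) satisfies*

$$\sup_{P\in\mathcal P_{\rm sm}}E_P|\hat g^{(\nu)}(t_0)-g^{(\nu)}(t_0)|\le Ce_n^{1-\nu/\gamma}.$$

For $\gamma\ge2s$, the exponent $\rho_2$ equals $\{1+1/(2\gamma)+d/(4s)\}^{-1}$. This is a one-dimensional analogue of the exponent found by Kennedy et al. (2024) for conditional treatment effects. For $\gamma<2s$, it is better than that expression. The gain comes from part 3 of Lemma 3.1, which spreads the weights along a level set of $r$.

## 5 Minimax Optimality

Let $\mathcal P_0\subset\mathcal P_{\rm sm}$ consist of the laws for which $X$ is uniform, $A\in\{0,1\}$, $Y\in\{-1,1\}$, and $r(X)$ has a density between $1$ and $3/\lambda$ on $[t_0-\lambda/4,t_0+\lambda/4]$.

**Theorem 5.1 (Lower Bounds).** *For $0\le\nu\le p$:*

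- *(a) $\mathcal R_{n,\nu}(\mathcal P_0)\ge c\,n^{-\rho_1(1-\nu/\gamma)}$.*
- *(b) If $\gamma>2$, then $\mathcal R_{n,\nu}(\mathcal P_0)\ge c\,n^{-2(2s-\kappa\nu)/(4s+d+\kappa)}$.*
- *(c) $\mathcal R_{n,\nu}(\mathcal P_0)\ge c\,n^{-\rho_3(1-\nu/\gamma)}(\log n)^{-2(\gamma-\nu)}$.*

Part (a) is the oracle bound. In part (b), undetectable fluctuations of $r$ pass through a curved $g$ and imitate a local change in $g$. The testing argument is of the type used by Birgé and Massart (1995) and Robins et al. (2009).

In part (c), $g$ oscillates slightly faster than $r$ can be resolved, and the sign of the oscillation cannot be recovered. The cancellation is related to moment matching for nonsmooth functionals (Lepski, Nemirovski and Spokoiny, 1999). The perturbations must overlap, and we handle their dependence by a percolation argument in the spirit of Polyanskiy and Wu (2020).

**Corollary 5.1 (Minimax Rate).** *Suppose that $\nu=0$, or $\gamma\ge2s$, or $\rho_2\ge\min(\rho_1,\rho_3)$. Then*

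$$c\,n^{-\rho(1-\nu/\gamma)}(\log n)^{-2(\gamma-\nu)}\le\mathcal R_{n,\nu}(\mathcal P_{\rm sm})\le C(\log n/n)^{\rho(1-\nu/\gamma)}.$$

*Both logarithmic factors can be omitted if $\rho<\rho_3$. If $2s/d\ge\min(\rho_1,\rho_3)$, which holds whenever $\gamma\le2$, the displayed bounds also hold over $\mathcal P$ for every $\nu$, with $\min(\rho_1,\rho_3)$ in place of $\rho$.*

In particular, the oracle rate for $g(t_0)$ is attainable over $\mathcal P_{\rm sm}$ if

$$d<(2\gamma-1)s\qquad\text{and}\qquad d+\kappa\le4s+4s/\gamma.$$

It is unattainable if $d>(2\gamma-1)s$ or $d+\kappa>4s+4s/\gamma$. All three regimes occur: $(\gamma,s,d)=(2,1,2)$, $(4,1,10)$ and $(2,1,4)$ give $\rho=\rho_1$, $\rho_2$ and $\rho_3$, respectively.

Finally, consider the selection model $A=I\{U\le r(X)\}$ and $Y=Y(A)$. Here $U$ is uniform on $[0,1]$, and $\{U,Y(0),Y(1)\}$ is independent of the instruments $X$. Assumption 2.1 holds with

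$$g(t)=\int_0^tE\{Y(1)\mid U=u\}\,du+\int_t^1E\{Y(0)\mid U=u\}\,du,$$

and $g'$ is the marginal treatment effect.

**Corollary 5.2 (Marginal Treatment Effect).** *For $\gamma>1$, Theorem 5.1 and Corollary 5.1 with $\nu=1$ remain valid when the models are restricted to this selection model.*

## 6 Discussion

The cost of a generated regressor has two sources. The regression cannot be localized much more finely than the first stage can be resolved, and the curvature of $g$ turns the local design matrix into a quadratic functional of the first stage. Augmenting the design matrix attains both limits.

Several questions are not settled here. First, our bounds differ by a logarithmic factor when $\rho=\rho_3$. Second, for derivatives they do not match when both $\gamma<2s$ and $\rho_2<\min(\rho_1,\rho_3)$. Third, we have not determined the rate for rough covariate densities when $2s/d<\min(\rho_1,\rho_3)$. The results of Aronow and Lopatto (2026) on variance estimation suggest that it may differ. Finally, without Assumption 2.1, our lower bounds still apply to $E\{Y\mid r(X)=t_0\}$, but our upper bounds do not.

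# Appendix

## A Augmented Estimation

### A.1 First-Stage Fits and Weights

**Lemma A.1.** *Let $\tilde r$ be the least squares fit of $A$, from one fold, by polynomials of degree less than $s$ on each dyadic cube of side $\delta$. Suppose $n\delta^d\ge C_1\log n$, with $C_1$ large. There is an event determined by the covariates of the fold, of probability at least $1-Cn^{-2}$, on which $|\tilde r|\le C$ and, conditionally on those covariates,*

$$|E\tilde r(x)-r(x)|\le C\delta^s,\qquad\operatorname{Var}\tilde r(x)\le C/(n\delta^d).$$

*Fits on different cubes are conditionally independent. If $\delta\asymp(\log n/n)^{1/(2s+d)}$, then $\|\tilde r-r\|_\infty\le C\varepsilon_n$ with probability at least $1-Cn^{-2}$.*

*Proof.* Rescale each cube to the unit cube and use a fixed polynomial basis. By Assumption 2.3, the expected Gram matrix divided by $n\delta^d$ has eigenvalues bounded above and away from zero. Bernstein's inequality and a union bound over at most $n$ cubes give the same property for all empirical Gram matrices, and bound all cell counts by $Cn\delta^d$.

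On this event, $\tilde r(x)=\sum_i\omega_i(x)A_i$, with the sum over the cube containing $x$. The weights reproduce polynomials of degree less than $s$ and satisfy $|\omega_i(x)|\le C/(n\delta^d)$. Taylor's theorem gives the bias bound. The boundedness, variance and independence claims follow directly. Hoeffding's inequality for each fitted coefficient and a union bound give the last assertion. ∎

*Proof of Lemma 3.1.* Let $\hat r$ be the pilot fit from Lemma A.1, and work on the event $\|\hat r-r\|_\infty\le\eta h$. Put $t_j=t_0+jh$ and $E_j=\{x:|\hat r(x)-t_j|\le2\eta h\}$. Then

$$\{|r-t_j|\le\eta h\}\subset E_j\subset\{|r-t_j|\le3\eta h\}.$$

For $s\le1$, let $w_j$ be uniform on $E_j$. Assumptions 2.3 and 2.4 give $|E_j|\ge ch$, which proves the claims.

For $s>1$, the function $r$ is Lipschitz. By Assumption 2.4, there are cubes $Q^-$ and $Q^+$ of a fixed side $c$ on which $r<t_0-c_0/4$ and $r>t_0+c_0/4$, respectively. Draw independent uniform points from these cubes, and join them by changing one coordinate at a time. The path meets $\{r=t_j\}$. Hence, for some $i$, its $i$th leg does so with probability at least $1/d$.

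The other coordinates of that leg are uniform on a $(d-1)$-dimensional cube of side $c$. Thus the lines parallel to axis $i$ that meet $\{r=t_j\}$ form a set of measure at least $c^{d-1}/d$. Each such line meets $E_j$ in a set of length at least $\eta h/L$.

Now let $G_i$ be the set of lines parallel to axis $i$ that meet $E_j$ in length at least $\eta h/L$, and choose $i$ to maximize $|G_i|$. This choice uses only $\hat r$, and $|G_i|\ge c'>0$. Let $w_j$ be the density obtained by drawing a line uniformly from $G_i$, and then a point uniformly from its intersection with $E_j$. Then $w_j\le L/(c'\eta h)$ and $\int_Qw_j\le\delta^{d-1}/c'$. If the construction is undefined, take $w_j=1$. ∎

### A.2 Convergence Rate

*Proof of Lemma 3.2.* Let $\beta_k=g^{(k)}(t_0)/k!$, so that $\beta\in[-L,L]^{p+1}$. Taylor's theorem and part 1 of Lemma 3.1 give $\|N-T\beta\|\le Ch^\gamma$. Since $\hat\beta$ is a minimizer and both vectors are bounded,

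$$\|T(\hat\beta-\beta)\|\le\|(T-\hat T)\hat\beta\|+\|\hat T\beta-\hat N\|+\|\hat N-T\beta\|\le C\{\|\hat T-T\|+\|\hat N-N\|+h^\gamma\}.$$

Write $T=M\operatorname{diag}(1,h,\dots,h^p)$. Row $j$ of $M$ is $\int w_j\,d\mu\in[c_0,1/c_0]$ times an average of $(1,u,\dots,u^p)$ over $|u-j|\le3\eta$. The choice of $\eta$ gives $\|M^{-1}\|\le C$, and the result follows. ∎

*Proof of Theorem 3.1.* Let $\mu$ be the law of $X$. Condition on the pilot fold and on the covariates of the auxiliary folds. We may assume that the events in Lemmas 3.1 and A.1 hold, because their complements contribute $O(n^{-2})$ to the risk. Here $\delta^d\asymp\log n/n$.

**1. Bias.** At a fixed $x$, put $a_l=E\tilde r_l(x)-t_0$ and $\Delta_l=E\tilde r_l(x)-r(x)$. Independence of the folds gives

$$E(\xi_k\mid X=x)=\prod_la_l-\sum_l\Delta_l\prod_{l'\ne l}a_{l'}.$$

These are the terms of degree zero and one in $(\Delta_l)$ in the expansion of $\{r(x)-t_0\}^k=\prod_l(a_l-\Delta_l)$. The bias of $\hat T_{jk}$ is therefore $O(\delta^{2s})$. By Assumption 2.1, $\hat N_j$ is unbiased.

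**2. Variance.** Given the auxiliary folds, the summands in $\hat N_j$ and $\hat T_{jk}$ are bounded by $Cw_j(X)$. Their averages have variance at most $C/(nh)$.

The conditional mean of $\hat T_{jk}$ is $\int w_j\Xi_k\,d\mu$, where $\Xi_k(x)$ is (3.2) with $r(x)$ in place of $A$. This is a Lipschitz function of the bounded variables $\tilde r_l(x)$, so $\operatorname{Var}\Xi_k(x)\le C/(n\delta^d)$. Independence across cubes gives

$$\operatorname{Var}\int w_j\Xi_k\,d\mu\le\frac C{n\delta^d}\sum_Q\Big(\int_Qw_j\Big)^2\le\frac C{nh}.$$

Lemma 3.2 now bounds the risk by $Ch^{-\nu}\{h^\gamma+(nh)^{-1/2}+\delta^{2s}\}\le Ch^{\gamma-\nu}$. ∎

## B Debiased Estimation

*Proof of Theorem 4.1.* Let $\mu$ be Lebesgue measure. We use the standard properties

$$|K_\ell(x,y)|\le C2^{\ell d}I(x\sim_\ell y),\qquad\|r-r_\ell\|_\infty\le C2^{-\ell s},$$

where $x\sim_\ell y$ means that the two points lie in the same cube of level $\ell$.

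Take for $\hat f$ the piecewise polynomial projection estimator of degree less than $s_f$, with side of order $(\log n/n)^{1/(2s_f+d)}$. Bernstein's inequality gives

$$\|\hat f-f\|_\infty\le\Delta_n:=C(\log n/n)^{s_f/(2s_f+d)}$$

with probability at least $1-Cn^{-2}$. Since $s_f>\gamma d$, we have $\Delta_n\log^2n=o(n^{-\rho_1})=o(\tau)$. Condition on the pilot and density folds, on this event and the event in Lemma 3.1.

The estimate $\hat N_j$ has bias $O(\Delta_n)$ and variance $O\{1/(nh)\}=O(\tau^2)$. By Lemma 3.2, it suffices to show that each $\hat T_{jk}$ has bias and standard deviation $O(\tau)$.

**1. Approximation error.** Put $b=r-r_{\ell_0}$, so that $|b|\le Cn^{-s/d}$. In the binomial expansion of $(r-t_0)^k=(r_{\ell_0}-t_0+b)^k$, the terms containing $b^4$ contribute $O(n^{-4s/d})$. This is $O(\tau)$ because $\rho_2<4s/d$. Also $|B_1-b|\le C/n$.

For the quadratic term, write $b=\sum_{\ell>\ell_0}(r_\ell-r_{\ell-1})$ and sum over the omitted pairs with $\ell\ge\ell'$. This gives

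$$|B_2-b^2|\le C\sum_{\ell'\le\ell_1}2^{-s(3\ell_1-\ell')}+C\sum_{\ell'>\ell_1}2^{-2s\ell'}\le C2^{-2s\ell_1}\le C\tau.$$

For the cubic term, the identity $b^3-3bv^2+2v^3=(b-v)^2(b+2v)$ with $v=b_{\ell_2}$ gives

$$|B_3-b^3|\le C\{n^{-1}+n^{-s/d}2^{-2s\ell_2}\}\le C\{n^{-1}+(n^4h\tau^2)^{-s/d}\}.$$

The inequality $\tau\ge n^{-\rho_2}$ implies $n^4\ge\tau^{-4-d/s}$. Since $h\ge\tau$, it follows that $n^4h\tau^2\ge\tau^{-d/s}$, so the cubic error is $O(\tau)$. Thus $\|S_k-(r-t_0)^k\|_\infty\le C\tau$.

**2. Density error.** The mean of $\hat r_\ell^{(l)}$ is $\Pi_\ell(rf/\hat f)=r_\ell+O(\Delta_n)$. The polynomial $S_k$ has $O(\log^2n)$ monomials with bounded coefficients, and different factors use independent folds. Hence $\|E\hat S_k-S_k\|_\infty\le C\Delta_n\log^2n\le C\tau$.

**3. Variance of one monomial.** Define $W(\ell)=\max_Q2^{\ell d}\int_Qw_j$, with the maximum over cubes of level $\ell$. This is nondecreasing in $\ell$ and at least one. By Lemma 3.1, $W(\ell)\le C/h$, and $W(\ell)\le C2^\ell$ when $s>1$. We claim that, for $m_1\ge\dots\ge m_q\ge\ell_0$ and distinct folds,

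$$\operatorname{Var}\int w_j\prod_{l=1}^q\hat r_{m_l}^{(l)}\,dx\le\frac{CW(m_1)}n\prod_{l=2}^q\frac{2^{m_ld}}n.\tag{B.1}$$

Write each factor as its bounded mean plus a centered term $Z_l$. The kernel bound gives

$$|EZ_l(x)Z_l(y)|\le Cn^{-1}\{2^{m_ld}I(x\sim_{m_l}y)+1\}.$$

Expand the product, and consider the term whose centered factors are indexed by a nonempty set $S$. Let $l_*=\min S$. Use the covariance bound for $l_*$, and bound every other covariance by $C2^{m_ld}/n$. Integration against $w_j(x)w_j(y)$ bounds the second moment of this term by

$$Cn^{-1}W(m_{l_*})\prod_{l\in S\setminus\{l_*\}}(2^{m_ld}/n).$$

Every ratio $2^{m_ld}/n$ is at least one, so (B.1) follows.

**4. Summation.** Factors at level $\ell_0$ contribute only constants to the product in (B.1). The monomials arising from $B_0$ and $B_1$ therefore have variance at most $C/(nh)\le C\tau^2$. Those arising from $B_3$ have variance at most $C(nh)^{-1}(2^{\ell_2d}/n)^2\le C\tau^2$.

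The term $B_2$ occurs only when $\gamma>2$ and $\mathcal K$ is nonempty. In that case $\ell_1>\ell_0$, so $n^{-2s/d}>\tau\ge n^{-1/2}$ and $d>4s$. By (B.1), the standard deviation of its contribution is at most

$$\frac Cn\sum_{\ell'\le\ell_1}\ \sum_{\ell'\le\ell\le3\ell_1-2\ell'}W(\ell)^{1/2}2^{\ell'd/2}.\tag{B.2}$$

If $\gamma\ge2s$, use $W(\ell)\le C/h\le C2^{\kappa\ell_1}$. The inner sum has $3(\ell_1-\ell')+1$ terms, so (B.2) is at most $Cn^{-1}2^{\ell_1(d+\kappa)/2}$.

If $\gamma<2s$, then $s>1$, $d>4$ and $\kappa=1$. Using $W(\ell)\le C2^\ell$, we bound (B.2) by

$$\frac Cn\sum_{\ell'\le\ell_1}2^{\{3\ell_1+(d-2)\ell'\}/2}\le\frac Cn2^{\ell_1(d+\kappa)/2}.$$

In both cases the bound is at most $Cn^{-1}\tau^{-(d+\kappa)/(4s)}$. This is $O(\tau)$ because $\tau\ge n^{-\rho_2}$. ∎

## C Minimax Optimality

### C.1 Common Construction

We use Le Cam's method in the following form (Tsybakov, 2009, Chapter 2). Suppose the target is constant under each of two priors, with values differing by $\Delta$. If the two mixture laws of the sample are within total variation $1/2$, then the minimax mean absolute error is at least $\Delta/8$.

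Throughout, $X$ is uniform. For $|r(x)-t_0|\le\lambda$ and $|m(x)|\le\lambda$, define

$$P(A=i,Y=y\mid X=x)=\tfrac12\big[r(x)^i\{1-r(x)\}^{1-i}+y\,m(x)/2\big],\qquad i\in\{0,1\},\ y=\pm1.\tag{C.1}$$

These probabilities are at least $\lambda/4$, and the conditional means of $A$ and $Y$ are $r$ and $m$. We take $m=g\circ r$. Every $g$ used below satisfies $|g|\le\lambda$ and $|g'|\le1$ on $[0,1]$.

Let $\delta\to0$ be the reciprocal of an integer, and put $a=c_1\delta^s$. For a constant $B$, define

$$r^\circ(x)=t_0+\lambda(x_1-\tfrac12)+I(s<1)\,10Ba\operatorname{dist}(x_1/\delta,\mathbb Z).$$

Call $u$ *admissible* if $|\partial^\alpha u|\le Ba\delta^{-|\alpha|}$ for $|\alpha|\le\lceil s\rceil$. When $s<1$, we require only that $u$ be Lipschitz, with these bounds holding almost everywhere.

**Lemma C.1.** *If $c_1$ is small and $u$ is admissible, then $r=r^\circ+u$ belongs to $\mathcal H^s(2)$ and satisfies $|r-t_0|\le\lambda$. Moreover, $r(X)$ has a density between $1$ and $3/\lambda$ on $[t_0-\lambda/4,t_0+\lambda/4]$.*

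*Proof.* Interpolating the derivative bounds shows that $u$ and the zigzag term have Hölder norm $O(Bc_1)$. Their supremum norms tend to zero. This proves the first two claims.

For the density, fix $x_2,\dots,x_d$. If $s\ge1$, then $\lambda/2\le\partial_1r\le3\lambda/2$, which suffices because $\lambda\le1/4$.

If $s<1$, then $\lambda\delta\le Ba$ eventually. On each interval $[k\delta/2,(k+1)\delta/2]$, the function $r$ is monotone, with absolute slope between $8Ba/\delta$ and $12Ba/\delta$. Put $y_k=t_0+\lambda(k\delta-1)/2$. The range of $r$ on this interval contains $[y_k+2Ba,y_k+4Ba]$ and is contained in $[y_k-Ba,y_k+7Ba]$.

The points $y_k$ have spacing $\lambda\delta/2$. Each level in $[t_0-\lambda/4,t_0+\lambda/4]$ is therefore attained on between $3Ba/(\lambda\delta)$ and $17Ba/(\lambda\delta)$ of these intervals. The density lies between $1/(4\lambda)$ and $17/(8\lambda)$. ∎

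Fix a smooth function $\phi$, supported in $(-1,1)^d$, with $\sum_{j\in\mathbb Z^d}\phi(x-j)^2=1$. Such a function is obtained by normalizing a bump that is positive on $[-1/2,1/2]^d$. Put $\phi_j(x)=\phi(x/\delta-j)$, and partition $[0,1]^d$ into cubes of side $\delta$. On each cube, only the $2^d$ functions indexed by its vertices can be nonzero.

### C.2 The Oracle and Quadratic Bounds

*Proof of Theorem 5.1(a).* Take $r(x)=t_0+\lambda(x_1-1/2)$ and $h=n^{-1/(2\gamma+1)}$. Compare $g=0$ with $g(t)=c_1h^\gamma\psi\{(t-t_0)/h\}$, where $\psi$ is smooth, compactly supported and has $\psi^{(\nu)}(0)\ne0$. By (C.1), the Kullback–Leibler divergence between the samples is at most $Cc_1^2nh^{2\gamma+1}=Cc_1^2$. The targets differ by a constant multiple of $h^{\gamma-\nu}$. Taking $c_1$ small proves the claim. ∎

*Proof of Theorem 5.1(b).* Let $1/\delta=\lceil n^{2/(4s+d+\kappa)}\rceil$ and $H=\delta^\kappa$. Since $\gamma>2$,

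$$H\ge\delta,\qquad a^2\le c_1^2H^\gamma,\qquad a/H\to0.$$

Choose a smooth $\chi$, supported in $(-1,1)$, with $(\chi^2)^{(\nu)}(0)\ne0$. For independent uniform signs $\theta_j$, set

$$u_\theta(x)=a\,\chi\Big(\frac{r^\circ(x)-t_0}H\Big)\sum_j\theta_j\phi_j(x).$$

These functions are admissible for a constant $B$ depending only on $\chi,\phi,s,d$. For $s\ge1$, this follows from $H\ge\delta$. For $s<1$, it follows from $|\partial_1r^\circ|/H\le11Ba/(\delta H)=o(1/\delta)$.

Define

$$g_1(t)=\frac\lambda4(t-t_0)^2,\qquad g_0(t)=g_1(t)+\frac\lambda4a^2\chi^2\Big(\frac{t-t_0}H\Big).$$

Both belong to $\mathcal H^\gamma(2)$ for small $c_1$. Let $p_0$ be the density of one observation under $(r^\circ,g_0)$, and $p_\theta$ its density under $(r^\circ+u_\theta,g_1)$.

**1. Exact matching of one observation.** Since $\sum_j\phi_j^2=1$, we have $Eu_\theta=0$ and $Eu_\theta^2=a^2\chi^2\{(r^\circ-t_0)/H\}$. Consequently, $Eg_1(r^\circ+u_\theta)=g_0(r^\circ)$ at every $x$. The law (C.1) is affine in $(r,m)$, so $Ep_\theta=p_0$.

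Moreover, $|p_\theta-p_0|\le Ca$. The difference vanishes outside a slab of width $CH$, which meets at most $CH\delta^{-d}$ cubes.

**2. Divergence of the samples.** Let $\theta'$ be an independent copy of $\theta$. For each cube $Q$, put

$$\zeta_Q=\int_Q\sum_{i,y}\frac{(p_\theta-p_0)(p_{\theta'}-p_0)}{p_0}\,dx.$$

Then $E\zeta_Q=0$ and $|\zeta_Q|\le C\delta^da^2$, and $\zeta_Q$ depends only on the signs at the vertices of $Q$. Grouping the cubes by the parities of their indices gives $2^d$ classes, each consisting of independent variables.

By Hölder's inequality across classes and Hoeffding's lemma within them, one plus the chi-square divergence of $Ep_\theta^{\otimes n}$ from $p_0^{\otimes n}$ equals

$$E\Big(1+\sum_Q\zeta_Q\Big)^n\le E\exp\Big(n\sum_Q\zeta_Q\Big)\le\exp(Cn^2H\delta^da^4)\le\exp(Cc_1^4).$$

For small $c_1$, the total variation distance is at most $1/2$. The targets differ by a constant multiple of $a^2H^{-\nu}\asymp\delta^{2s-\kappa\nu}$, as required. ∎

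### C.3 The Resolution Bound

*Proof of Theorem 5.1(c).* Let $1/\delta=\lceil n^{1/(2s+d)}\rceil$, and put

$$k_0=\lceil2\log n\rceil,\qquad q=\lceil C_2\log n\rceil,\qquad K=e\pi2^{d+2}k_0q,\qquad h=a/K.$$

The constant $C_2$ will be chosen in Step 4.

Let the $\theta_j$ be independent, each distributed as the average of $q+2$ independent uniform variables on $[0,1]$. Their density $\varpi$ has $q$ continuous derivatives. Differentiating separate factors of the convolution gives

$$\|\varpi^{(l)}\|_1\le\{2(q+2)\}^l,\qquad l\le q.\tag{C.2}$$

Define

$$u_\theta=a\sum_j\theta_j\phi_j^2,\qquad g_\pm(t)=\pm h^\gamma\cos\Big(\frac{t-t_0}h-\frac{\nu\pi}2\Big).$$

The functions $u_\theta$ are admissible for a fixed $B$, and $g_\pm\in\mathcal H^\gamma(2)$. We compare the mixtures over $\theta$ of the laws $(r^\circ+u_\theta,g_+)$ and $(r^\circ+u_\theta,g_-)$. Their targets differ by $2h^{\gamma-\nu}$, which has the asserted order. It remains to show that the total variation distance between the mixtures tends to zero.

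Condition on the covariates, whose law is the same under both mixtures. With probability tending to one, every cube $Q$ contains $n_Q\le2n\delta^d$ observations, so that $n_Qa^2\le2c_1^2$. Work on this event. Let $P_Q^\pm(\the)$ denote the probability mass function of the pairs $(A_i,Y_i)$ in $Q$, which we write as $P_Q^\pm(\theta)$ to display its dependence on $\theta$. Below, $\|\cdot\|$ is the $\ell_1$ norm of a mass function.

**1. A common component in each cube.** Let $\Gamma_Q$ be the pointwise infimum of $P_Q^\pm(\theta)$ over both signs and all $\theta$ with coordinates in $[0,1]$. We show that

$$\eta_Q:=1-\|\Gamma_Q\|\le Cc_1.\tag{C.3}$$

Use the reference law (C.1) with $r=r^\circ$ and $m=0$. Under it, the $Y_i$ are uniform signs independent of the $A_i$. Put $v_i=r^\circ(X_i)^{A_i}\{1-r^\circ(X_i)\}^{1-A_i}\ge\lambda$. The likelihood ratio of $P_Q^\pm(\theta)$ is $\prod_i(1+z_i)$, where

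$$z_i=\frac{(2A_i-1)u_\theta(X_i)+Y_i\,g_\pm\{r^\circ(X_i)+u_\theta(X_i)\}/2}{v_i}.$$

Since $h^\gamma\le a$, we have $|z_i|\le Ca\le1/2$. Thus $1-\prod_i(1+z_i)\le-\sum_i\log(1+z_i)\le|\sum_iz_i|+\sum_iz_i^2$, and

$$\eta_Q\le E\sup_{\theta,\pm}\Big|\sum_iz_i\Big|+Cn_Qa^2.$$

The variables $(2A_i-1)/v_i$ are independent, bounded and centered. Also, $u_\theta$ is linear in $2^d$ bounded coordinates on $Q$. The first part of $\sum_iz_i$ therefore has expected supremum at most $Ca\sqrt{n_Q}$.

For the second part, condition on the $A_i$ and subtract the value at $u_\theta=0$. The subtracted sum has expected absolute value at most $Ch^\gamma\sqrt{n_Q}$. The contraction inequality (Ledoux and Talagrand, 1991, Theorem 4.12) states that

$$E\sup_t\Big|\sum_iY_i\psi_i(t_i)\Big|\le2E\sup_t\Big|\sum_iY_it_i\Big|$$

for $1$-Lipschitz functions $\psi_i$ vanishing at zero. Because $|g_\pm'|\le h^{\gamma-1}\le1$, it bounds the remaining expected supremum by $Ca\sqrt{n_Q}$. This proves (C.3).

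Choose $c_1$ so that $9^d\eta_Q\le e^{-1}$ for every $Q$.

**2. Reduction to connected sets.** Write $P_Q^\pm(\theta)=\Gamma_Q+R_Q^\pm(\theta)$. The remainder is nonnegative and has mass $\eta_Q$, whatever the sign and the value of $\theta$.

Call two cubes adjacent if they share a vertex. For a connected set $\mathcal C$ of cubes, define

$$\mu_{\mathcal C}^\pm=E_\theta\bigotimes_{Q\in\mathcal C}R_Q^\pm(\theta).$$

Different connected components of a set $S$ of cubes involve disjoint coordinates of $\theta$. Hence the two mixtures equal

$$M^\pm=\sum_S\ \bigotimes_{Q\notin S}\Gamma_Q\ \otimes\bigotimes_{\mathcal C\text{ component of }S}\mu_{\mathcal C}^\pm.$$

Change the sign in one component at a time. For a fixed $\mathcal C$, the masses of the remaining factors are $\prod_{Q\notin S}(1-\eta_Q)\prod_{Q\in S\setminus\mathcal C}\eta_Q$. Their sum over $S\supset\mathcal C$ is at most one. Therefore

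$$\|M^+-M^-\|\le\sum_{\mathcal C\text{ connected}}\|\mu_{\mathcal C}^+-\mu_{\mathcal C}^-\|.\tag{C.4}$$

There are at most $n$ cubes. A connected set of $k$ cubes can be encoded by a walk around a spanning tree, so there are at most $n9^{dk}$ such sets. The terms in (C.4) with $k>k_0$ contribute at most $2n\sum_{k>k_0}e^{-k}=o(1)$.

**3. Cancellation on a small connected set.** Let $\mathcal C$ contain $k\le k_0$ cubes. Let $V$ be its vertex set, so that $|V|\le2^dk$. For $\theta,\omega\in\mathbb R^V$, let $P_Q(\theta,\omega)$ be the product over the observations in $Q$ of the expressions (C.1), with

$$r=r^\circ+a\sum_j\theta_j\phi_j^2,\qquad m=h^\gamma\cos\Big(\frac{r^\circ-t_0}h-\frac{\nu\pi}2+\sum_j\omega_j\phi_j^2\Big).$$

Let $\mathbf 1$ be the vector of ones. Since $\sum_{j\in V}\phi_j^2=1$ on these cubes,

$$P_Q^+(\theta)=P_Q(\theta,K\theta),\qquad P_Q^-(\theta)=P_Q(\theta,K\theta+\pi\mathbf 1).$$

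Put $\varpi_V(\theta)=\prod_{j\in V}\varpi(\theta_j)$, and define $F(\theta,\omega)=\varpi_V(\theta)G(\theta,\omega)$, where

$$G(\theta,\omega)=\bigotimes_{Q\in\mathcal C}\{P_Q(\theta,\omega)-\Gamma_Q\}-\bigotimes_{Q\in\mathcal C}\{P_Q(\theta,\omega+\pi\mathbf 1)-\Gamma_Q\}.$$

Then $F(\theta,\omega+\pi\mathbf 1)=-F(\theta,\omega)$. A translation of the integration variable gives, for every integer $l$,

$$\mu_{\mathcal C}^+-\mu_{\mathcal C}^-=\int F(\theta,K\theta)\,d\theta=(-1)^l\int F(\theta+l\pi\mathbf 1/K,K\theta)\,d\theta.$$

Average these identities over $l=0,\dots,q$ with weights $2^{-q}\binom ql$. The result is a $q$th finite difference in the first argument. Writing $\partial$ for differentiation in $\theta$ along $\mathbf 1$, with $\omega$ fixed, we obtain

$$\|\mu_{\mathcal C}^+-\mu_{\mathcal C}^-\|\le\Big(\frac\pi{2K}\Big)^q\int\sup_\omega\|\partial^qF(\theta,\omega)\|\,d\theta.\tag{C.5}$$

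**4. Derivative bounds and conclusion.** By (C.2) and the multinomial formula,

$$\int|\partial^l\varpi_V|\le\{2|V|(q+2)\}^l,\qquad l\le q.$$

Now let $\theta\in[0,1]^V$, and replace $\theta$ by $\theta+z\mathbf 1$ for complex $|z|\le1$. This adds $za(2i-1)/2$ to the probability (C.1) of $(i,y)$. The additions sum to zero, and the original probabilities are at least $\lambda/4$. By the Cauchy–Schwarz inequality, the new mass function has norm at most $(1+4a^2/\lambda)^{1/2}$.

For small $c_1$, it follows that

$$\|P_Q(\theta+z\mathbf 1,\omega)\|\le\exp(2n_Qa^2/\lambda)\le2.$$

Thus the polynomial $z\mapsto G(\theta+z\mathbf 1,\omega)$ has norm at most $2\cdot3^k$ on the unit disc. Cauchy's estimate gives $\|\partial^lG\|\le2\cdot3^kl!\le2\cdot3^kq^l$ for $l\le q$. By Leibniz's rule, the integral in (C.5) is at most

$$2\cdot3^k\{2|V|(q+2)+q\}^q\le2\cdot3^k(2^{d+3}k_0q)^q.$$

The definition of $K$ now yields $\|\mu_{\mathcal C}^+-\mu_{\mathcal C}^-\|\le2\cdot3^ke^{-q}$. The terms in (C.4) with $k\le k_0$ sum to at most $2nk_0(3\cdot9^d)^{k_0}e^{-q}$. This tends to zero when $C_2$ is large, which completes the proof. ∎

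### C.4 Proofs of the Corollaries

*Proof of Corollary 5.1.* The upper bounds follow from Theorems 3.1 and 4.1. Parts (a) and (c) of Theorem 5.1 give the lower bounds unless $\rho_2<\min(\rho_1,\rho_3)$.

That inequality forces $\gamma>2$. To see this, suppose $\gamma\le2$, and note that

$$1/\rho_2\le1+d/(4s)+1/(2\gamma).$$

If $d\le4s$, the right side is smaller than $1/\rho_1=2+1/\gamma$. If $d>4s$, it is smaller than $1/\rho_3=(2+d/s)/\gamma$.

Part (b) therefore applies in the remaining case. Its exponent equals $\rho_2(1-\nu/\gamma)$ when $\nu=0$ or $\gamma\ge2s$. If $\rho<\rho_3$, then $e_n=n^{-\rho}$ eventually, and the lower bound comes from part (a) or (b), so no logarithm appears. Finally, $\gamma\le2$ implies $\rho_3<2s/d$. ∎

*Proof of Corollary 5.2.* The upper bounds hold on any submodel. For the lower bounds, we realize each law (C.1) used above by a selection model with the same $g$. Define

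$$\alpha(u)=\frac{g(0)}{2(t_0-\lambda)}I(u<t_0-\lambda)+\frac{g(1)}{2(1-t_0-\lambda)}I(u>t_0+\lambda).$$

Let $Y(0),Y(1)\in\{-1,1\}$ have conditional means

$$E\{Y(1)\mid U=u\}=\alpha(u)+g'(u)/2,\qquad E\{Y(0)\mid U=u\}=\alpha(u)-g'(u)/2.$$

These means lie in $[-1,1]$, because $|g|\le\lambda$ and $|g'|\le1$. Their difference is $g'$. Since $|r-t_0|\le\lambda$, integration gives

$$E(AY\mid X)=E\{(1-A)Y\mid X\}=g\{r(X)\}/2.$$

Together with $E(A\mid X)=r(X)$, these identities give exactly (C.1). ∎
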